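\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\allowdisplaybreaks

\title{Exact degree growth and an entropy characterization\\ of the non autonomous YdKN equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the non autonomous Yamilov discretization of the Krichever--Novikov equation (YdKN) has the degree sequence $d_l=l^2-l+1$ for every nonzero choice of its nine parameters. Its algebraic entropy therefore vanishes, as does that of the YdKN symmetries of the Boll equations. This had previously been inferred from finitely many iterates. We also prove a converse, for a class with twelve arbitrary functions of the lattice index and of time. In this class $l^2-l+1$ is the least possible degree, and it is attained for all $l$ by exactly one explicit family. The entropy vanishes if and only if the sites where the equation departs from that family have density zero.
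\end{abstract}

\section{Introduction}

The integrable equations of Volterra type, in which $\dot q_k$ depends on $q_{k-1}$, $q_k$ and $q_{k+1}$, were classified by Yamilov \cite{Y83,Y06}. His list contains a discretization of the Krichever--Novikov equation with six parameters, the YdKN equation. Levi and Yamilov \cite{LY} proposed the non autonomous extension
\begin{equation}\label{ydkn}
\dot q_k=\frac{A_k(q_k)q_{k+1}q_{k-1}+B_k(q_k)(q_{k+1}+q_{k-1})+C_k(q_k)}{q_{k+1}-q_{k-1}},
\end{equation}
\begin{equation}\label{coef}
\begin{gathered}
A_k(x)=ax^2+2b_kx+c_k,\qquad B_k(x)=b_{k+1}x^2+dx+e_{k+1},\\
C_k(x)=c_{k+1}x^2+2e_kx+f,
\end{gathered}
\end{equation}
where $b_k,c_k,e_k$ have period two, so that there are nine parameters.

Equations of this form are symmetries of the ABS quad equations \cite{ABS,LPSY}. Gubbiotti, Scimiterna and Levi \cite{GSL} showed that the same is true for the equations of Boll \cite{Boll}, the rhombic case being due to Xenitidis and Papageorgiou \cite{XP}. They later attached such flows to a non autonomous $Q_V$ equation \cite{GSL2}.

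In \cite{GSL} the algebraic entropy test \cite{BV,DV} was applied to \eqref{ydkn}--\eqref{coef}. Initial data fractional linear in $t$ gave fourteen degrees $1,1,3,7,13,21,\dots$, fitted by $l^2-l+1$. Slower sequences appeared for symmetries of ${}_rH_1^\ep$, ${}_tH_1^\ep$ and ${}_iD_2$. Demskoi and Viallet \cite{DV} had made a similar fit in the autonomous case, and had observed exponential growth after altering one coefficient. However, finitely many degrees do not determine the entropy, and special initial data can cause spurious cancellations. We know of no earlier proof of the quadratic growth, even in the autonomous case.

We treat the problem in the larger class
\begin{equation}\label{gen}
\dot q_k=\frac{A_k(q_k)q_{k+1}q_{k-1}+B_k(q_k)(q_{k+1}+q_{k-1})+C_k(q_k)}{q_{k+1}-q_{k-1}}+E_k(q_k),
\end{equation}
where $k\ge1$ and $A_k,B_k,C_k,E_k$ are \emph{arbitrary} polynomials of degree at most two. Their twelve coefficients may depend on $k$ in any way, and also on $t$. Precisely, they lie in an algebraically closed differential field $\K$ whose constants contain $\mathbb C$, such as the algebraic closure of a field of meromorphic functions of $t$. We assume only that, for every $k$,
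\[
h_k(x,y)=A_k(x)y^2+2B_k(x)y+C_k(x)
\]
is not the zero polynomial.

Put $q_0=X_0/Y_0$ and $q_1=X_1/Y_1$. Solving \eqref{gen} step by step gives $q_l=X_l/Y_l$, where $X_l,Y_l$ are coprime homogeneous polynomials in $X_0,Y_0,X_1,Y_1$ and their derivatives. As in \cite{DV}, each of these variables has degree one and the elements of $\K$ have degree zero. Let $d_l$ be the common degree of $X_l$ and $Y_l$. The algebraic entropy is
\[
S=\limsup_{l\to\infty}\frac{\log d_l}{l}.
\]

Let $H_k(x,y)$ be $h_k(x,y)$ for even $k$ and $h_k(y,x)$ for odd $k$. We say that \eqref{gen} is \emph{of YdKN type} on an interval of sites if, for all $k$ in that interval,
\begin{equation}\label{type}
H_k=(\alpha k+\beta)H,\qquad E_k=\begin{cases}E^+,&k\text{ even},\\E^-,&k\text{ odd},\end{cases}
\end{equation}
with $\alpha,\beta\in\K$ and polynomials $H(x,y)$, $E^+(x)$, $E^-(y)$ independent of $k$, and if for some $\kappa\in\K$
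\begin{equation}\label{Gamma}
\Gamma:=H_t+\frac{\alpha}{2}(H_xH_y-HH_{xy})+E^+H_x-E^+_xH+E^-H_y-E^-_yH=\kappa H.
\end{equation}
Here $H_t$ is obtained by differentiating the coefficients of $H$.

Formulae \eqref{coef} say exactly that $H_k$ does not depend on $k$. So \eqref{ydkn}--\eqref{coef} is the case of constant $H$ with $\alpha=\kappa=0$, $\beta=1$ and $E^\pm=0$. The term in $\alpha$ has the form of the master symmetry of the YdKN equation \cite{ASY,LPSY}, and $E^\pm$ generate M\"obius transformations of the even and odd fields.

\begin{theorem}\label{T1}
Every equation \eqref{gen} satisfies $d_l\ge l^2-l+1$ for all $l\ge0$. Equality holds for all $l$ if and only if the equation is of YdKN type on $[1,\infty)$. In particular, \eqref{ydkn}--\eqref{coef} has $d_l=l^2-l+1$ and $S=0$ whenever its parameters are not all zero.
\end{theorem}

Call $k$ a \emph{defect} if the equation is not of YdKN type on $\{k,k+1,k+2\}$. Let $\mu(l)$ be the number of defects in $[1,l]$, and let $\theta=\limsup\mu(l)/l$.

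\begin{theorem}\label{T2}
Every equation \eqref{gen} satisfies
\[
\frac{\log2}{4}\,\theta\le S\le2\theta(1-\log\theta),
\]
where the right hand side is $0$ for $\theta=0$. Hence $S=0$ if and only if the defects have density zero.
\end{theorem}

\begin{corollary}
Suppose that the coefficients of \eqref{gen} are rational functions of $k$ on each residue class modulo some integer. Then $S=0$ if and only if the equation is of YdKN type on $[1,\infty)$. In particular, consider \eqref{ydkn} with arbitrary quadratic $A_k,B_k,C_k$, independent of $t$ and periodic in $k$ with any period. Then $S=0$ if and only if they have the form \eqref{coef}.
\end{corollary}

The proofs rest on singularity confinement \cite{GRP}, which was compared with degree growth for differential-difference equations in \cite{TRGO}. The link between degree drops and common factors is explained in \cite{BV,DV}. Exact degrees were derived from singularity patterns by Halburd \cite{Hal} for maps and by Mase \cite{Mase} for lattice equations. Stokes \cite{Sto} described confinement for delay-differential equations through codimension in jet spaces. What we add is an inequality, obtained by counting codimensions, that bounds the cancellations along every singularity. Unconfined and late confined patterns then need not be listed.

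Section 2 analyses the common factors of the iterates and solves the confinement conditions. Section 3 proves the results above and applies them to the symmetries of the Boll equations. Section 4 contains concluding remarks.

\section{Common factors of the iterates and their confinement}

\subsection{Homogeneous form of the iteration}

Let $\R$ be the ring of polynomials over $\K$ in $X_0,Y_0,X_1,Y_1$ and their derivatives. It has unique factorization. With $A_k,B_k,C_k,E_k$ evaluated at $q_k$, put
\[
u_k=\dot q_k-E_k,\qquad w_k^\pm=u_k\pm(A_kq_{k\pm1}+B_k),\qquad
M_k=\begin{pmatrix}u_k+B_k&C_k\\-A_k&u_k-B_k\end{pmatrix}.
\]
Equation \eqref{gen} can be written in either of the forms
\begin{equation}\label{mob}
M_k\binom{q_{k-1}}{1}=w_k^-\binom{q_{k+1}}{1},\qquad
\adj M_k\binom{q_{k+1}}{1}=w_k^+\binom{q_{k-1}}{1}.
\end{equation}
With $R_k=B_k^2-A_kC_k$, it follows that
\begin{equation}\label{id}
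w_k^+w_k^-=\det M_k=u_k^2-R_k(q_k),\qquad (q_{k+1}-q_{k-1})\,w_k^\pm=h_k(q_k,q_{k\pm1}).
\end{equation}
Suppose that $q_{k-1},q_k$ satisfy no differential relation over $\K$. Then $w_k^-$, $\det M_k$ and $h_k(q_k,q_{k-1})$ are nonzero, and by \eqref{mob} the pair $q_k,q_{k+1}$ satisfies no differential relation either. So the iteration is well defined.

Let $\psi_k=(X_k,Y_k)^T$. The entries of $\widehat M_k=Y_k^2M_k$ are homogeneous polynomials of degree $2d_k$, and
\begin{equation}\label{hom}
\widehat M_k\psi_{k-1}=\sigma_k\psi_{k+1},\qquad
\adj\widehat M_k\,\psi_{k+1}=\rho_k\psi_{k-1},\qquad
\rho_k\sigma_k=\det\widehat M_k,
\end{equation}
where $\sigma_k=Y_k^2Y_{k-1}w_k^-/Y_{k+1}$ and $\rho_k=Y_k^2Y_{k+1}w_k^+/Y_{k-1}$. Both $\sigma_k$ and $\rho_k$ lie in $\R$, because each $\psi_j$ has coprime entries. Thus $\sigma_k$ is the factor cancelled at step $k$. Setting $\Delta_k=d_{k+1}-d_{k-1}$, we have
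\begin{equation}\label{deg}
\deg\sigma_k=2d_k-\Delta_k,\qquad\deg\rho_k=2d_k+\Delta_k.
\end{equation}
For $k\ge0$ define
\[
N_k=\frac{\rho_1\cdots\rho_{k-1}}{\sigma_1\cdots\sigma_{k+1}},\qquad n_k=\deg N_k,
\]
where an empty product is $1$. From \eqref{deg} and $d_0=d_1=1$ we get
\begin{equation}\label{nk}
n_0=\Delta_1-2,\qquad n_k=\Delta_{k+1}-\Delta_k-4\quad(k\ge1).
\end{equation}

\paragraph{Substitution.} Replace $X_0,Y_0,X_1,Y_1$ by elements of a differential integral domain over $\K$, and suppose that no $\det\widehat M_k$ vanishes along the corresponding solution. By \eqref{hom} and induction, $\psi_l$ becomes a nonzero vector that represents the $l$-th iterate. If the substituted elements are polynomials of degree at most $D$, this iterate therefore has degree at most $Dd_l$.

\paragraph{Normalization.} The matrix $\widehat M_k$ is $(\dot X_kY_k-X_k\dot Y_k)I$ plus a matrix of quadratic forms in $\psi_k$. Hence the change $(X_j,Y_j)\mapsto(X_j,Y_j+cX_j)$, made for all $j$ with one $c\in\mathbb C$, preserves the class \eqref{gen} and the elements $\rho_k,\sigma_k$. It transforms $h_k$ as a form of bidegree $(2,2)$ and $E_k$ as a quadratic form. The expressions $H_xH_y-HH_{xy}$ and $EH_x-E_xH$ are transvectants, so they are covariant forms of bidegree $(2,2)$. Thus the degrees and the property of being of YdKN type are unchanged.

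Call an irreducible $P\in\R$ \emph{singular} if it divides some $\rho_k\sigma_k$. Up to units there are countably many such $P$. For given $P$ and $j$, at most one $c$ makes $P$ divide $Y_j+cX_j$. For given $k$, at most two values of $c$ make the new $A_k$ vanish. We may therefore assume from now on that
\begin{equation}\label{norm}
\text{no $A_k$ is zero, and no singular $P$ divides any $Y_j$.}
\end{equation}

\subsection{A bound on the cancellations}

Fix a singular $P$. Let $v$ denote the order of vanishing along $P$, and put
\[
r_k=v(\rho_k)=v(w_k^+),\qquad s_k=v(\sigma_k)=v(w_k^-),\qquad\gamma_k=\sum_{j=1}^k(r_j-s_j),
\]
with $r_0=\gamma_0=0$. Then
\begin{equation}\label{vN}
v(N_k)=\gamma_k-r_k-s_{k+1},\qquad v(N_{k+1})=v(N_k)+r_k-s_{k+2}.
\end{equation}

Let $L$ be the field of fractions of $\R/(P)$ and let $\OO=L[[\ep]]$. The Taylor map
\[
Q\longmapsto\sum_{i\ge0}\bigl(Q^{(i)}\bmod P\bigr)\frac{\ep^i}{i!}
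\]
is a ring homomorphism $\R\to\OO$ that turns the dot into $d/d\ep$. The polynomial $P$ does not divide $\dot P$, for otherwise it would divide its partial derivative with respect to a variable of highest order. So the image of $P$ has order one. The map therefore embeds the field of fractions of $\R$ in $L((\ep))$, and $v$ becomes the order in $\ep$. We identify elements with their images. By \eqref{norm}, every $q_j$ lies in $\OO$. When a series is denoted by a plain letter such as $x$ or $\xi$, we write $x_i$ or $\xi_i$ for its coefficient of $\ep^i$.

A \emph{variation} is a derivation $\delta$ of $L$ that vanishes on $\K$. It acts on series coefficient by coefficient. It commutes with the dot, annihilates the coefficients of \eqref{gen}, and satisfies $v(\delta Q)\ge v(Q)$. The pairs $(\delta q_k,\delta q_{k+1})$, for all variations $\delta$, form an $L$-subspace $V_k$ of $\OO^2$.

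\begin{lemma}\label{L1}
For all $k\ge0$ we have $\codim V_k\le1+\gamma_k$.
\end{lemma}

\begin{proof}
The coefficients of $\delta X_0,\delta Y_0,\delta X_1,\delta Y_1$ can be prescribed freely, subject to the one linear relation obtained by differentiating $P=0$. This relation involves finitely many of them, and $Y_0,Y_1$ are units of $\OO$. So $V_0$ has codimension at most one and contains $\ep^i\OO^2$ for large $i$.

Varying \eqref{mob} gives
\[
\delta q_{k+1}=\frac{w_k^+}{w_k^-}\,\delta q_{k-1}+\mathcal D\,\delta q_k,
\]
where $\mathcal D$ is a first order differential operator over $L((\ep))$. Hence $V_k=\Phi(V_{k-1})$, where
\[
\Phi(\xi,\eta)=\bigl(\eta,\ (w_k^+/w_k^-)\xi+\mathcal D\eta\bigr)
\]
is an $L$-linear bijection of $L((\ep))^2$. Take $i$ large, and then $j$ large compared with $i$. By induction $V_{k-1}$ contains $\ep^i\OO\oplus\ep^j\OO$, and $\Phi$ maps this space onto $\ep^j\OO\oplus\ep^{i+r_k-s_k}\OO$. The quotients of $V_{k-1}$ and $V_k$ by these two spaces are isomorphic. Therefore $\codim V_k=\codim V_{k-1}+r_k-s_k$, and $V_k$ again contains $\ep^{i'}\OO^2$ for large $i'$.
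\end{proof}

We now exhibit linear conditions that hold on $V_k$. Write $x=q_k$, $y=q_{k+1}$ and $(\xi,\eta)=(\delta x,\delta y)$. If $r_k+s_{k+1}>0$, then \eqref{id} gives $h_k(x_0,y_0)=0$ or $h_{k+1}(y_0,x_0)=0$. Differentiating a polynomial relation of least degree between $x_0$ and $y_0$, we obtain
\begin{equation}\label{pos}
\text{a nontrivial linear relation between $\xi_0$ and $\eta_0$.}
\end{equation}
Moreover, with $*$ standing for elements of $\OO$ that do not depend on $\delta$,
\begin{equation}\label{lin}
\delta w_k^+=\dot\xi+*\,\xi+*\,\eta=O(\ep^{r_k}),\qquad
\delta w_{k+1}^-=\dot\eta+*\,\xi+*\,\eta=O(\ep^{s_{k+1}}).
\end{equation}
(The first condition is absent for $k=0$.) These equations express each of $\xi_1,\dots,\xi_{r_k}$ and $\eta_1,\dots,\eta_{s_{k+1}}$ through coefficients of lower index. So \eqref{pos} and \eqref{lin} are $1+r_k+s_{k+1}$ independent conditions.

\begin{lemma}\label{L2}
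Every $N_k$ is a polynomial. Consequently $n_0=0$, $\Delta_1=2$ and $\Delta_{k+1}\ge\Delta_k+4$ for $k\ge1$.
\end{lemma}

\begin{proof}
We show by induction that $v(N_k)\ge0$ for each singular $P$. If $s_{k+1}>0$, the count above and Lemma \ref{L1} give $r_k+s_{k+1}\le\gamma_k$, which is the claim. If $s_{k+1}=0$, then $v(N_k)$ is $0$ for $k=0$ and is $v(N_{k-1})+r_{k-1}\ge0$ otherwise. Since $N_0=1/\sigma_1$ is a polynomial, it has degree zero. The rest follows from \eqref{nk}.
\end{proof}

\subsection{New factors}

By \eqref{vN},
\begin{equation}\label{gam}
\gamma_{k-1}=v(N_{k-1})+r_{k-1}+s_k,
\end{equation}
and all three terms are nonnegative. Call an irreducible factor $P$ of $\rho_k\sigma_k$ \emph{new at $k$} if $\gamma_{k-1}=0$. We need to know that the new factors have large degree.

Let $F(x,z)$ be an irreducible factor of $z^2-R_k(x)$, monic in $z$ and of degree $\nu\in\{1,2\}$ in $z$. Then $\widehat F=Y_k^{2\nu}F(q_k,u_k)$ is a homogeneous polynomial of degree $2\nu d_k$. Put $m=2$ if $R_k=0$ and $m=1$ otherwise. Then $\rho_k\sigma_k$ is the product of the $\widehat F^{\,m}$ over the distinct factors $F$.

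\begin{lemma}\label{L3}
The irreducible factors of $\widehat F$ that are new at $k$, counted with multiplicity, have total degree at least $\Delta_k-2n_{k-1}$.
\end{lemma}

\begin{proof}
Let $P$ divide $\widehat F$, and put $x=q_k$, $z=u_k$ and $a=v(\widehat F)$. Let $Z$ be the space of those $\xi=\delta x$ for which $\xi_0=0$. We claim that at least $a/\nu$ positive integers are not the order of any element of $Z$. The codimension of $Z$ in $\ep\OO$ is then at least $a/\nu$.

If $\nu=1$, then $\delta F=\dot\xi+*\,\xi$ has order $v(\xi)-1$. So $v(\xi)>a$, as claimed.

Let $\nu=2$ and $p=v(z)$. The same argument applied to $z$ gives $v(\xi)>p$, which suffices if $a\le2p$. Suppose that $a>2p$. We have
\[
\delta F=2z\dot\xi+\phi\,\xi=O(\ep^a),\qquad\phi=-2zE_k'(x)-R_k'(x).
\]
Assume that $v(\xi)=j\le a-p$. If $v(\phi)<p-1$, then $v(\delta F)=j+v(\phi)<a$, which is impossible. So $v(\phi)\ge p-1$, and the coefficient of $\ep^{j+p-1}$ gives
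\begin{equation}\label{res}
2jz_p+\phi_{p-1}=0\qquad(\phi_{-1}=0).
\end{equation}
Since $z_p\ne0$, at most one order $j\le a-p$ occurs. This proves the claim when $a\ge2p+2$, because then $a-p-1\ge a/2$. When $a=2p+1$ it remains to exclude $j=p+1$. In that case $\delta\phi=O(\ep^p)$ and $\delta z_p=(p+1)\xi_{p+1}\ne0$, so applying $\delta$ to \eqref{res} gives a contradiction. The claim is proved.

Now use the filtration $\OO^2\supset\ep\OO\oplus\ep\OO\supset\ep\OO\oplus0\supset0$. The codimension of $V_{k-1}$ is the sum of the codimensions of the subspaces that it induces in the three successive quotients. Put $\chi=1$ if $r_{k-1}+s_k>0$ and $\chi=0$ otherwise. The first codimension is at least $\chi$, by \eqref{pos} at the index $k-1$. The second is at least $a/\nu$, by the claim. The third is at least $r_{k-1}$, by \eqref{lin} at the index $k-1$. Lemma \ref{L1} and \eqref{gam} now give
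\[
a/\nu\le s_k+v(N_{k-1})+1-\chi.
\]
If $P$ is not new, then $\chi=1$ or $v(N_{k-1})\ge1$, and so $a\le\nu\,(s_k+2v(N_{k-1}))$. Thus the factors that are not new have total degree at most $\nu(\deg\sigma_k+2n_{k-1})$. By \eqref{deg} the new ones have total degree at least $\nu(\Delta_k-2n_{k-1})$, and the lemma follows.
\end{proof}

\subsection{The confinement conditions}

Fix $k$ and define the following polynomials in $x,y$:
\begin{align*}
f&=h_k(x,y),\qquad g=h_{k+1}(y,x),\qquad\tilde f=h_{k+2}(x,y),\\
U&=E_k(x)-E_{k+2}(x)-\tfrac12(f-2g+\tilde f)_y,\\
G&=g_t+E_k(x)g_x+E_{k+1}(y)g_y+\tfrac12g_x(g_y-f_y).
\end{align*}
We shall see that the condition for confinement is
\begin{equation}\tag{$\mathrm C_k$}
f\text{ divides }g,\ \tilde f,\ U\text{ and }G\text{ in }\K(x)[y].
\end{equation}
We have $A_kf=(A_ky+B_k)^2-R_k$. So the substitution $z=-A_ky-B_k$ matches the factors $F$ with the monic irreducible factors $\pi$ of $f$ in $\K(x)[y]$, and $f=A_k\prod\pi^m$.

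\begin{lemma}\label{L4}
Let $P$ be new at $k$ and divide $\widehat F$, and let $\pi$ correspond to $F$.
\begin{enumerate}
\item[(a)] We have $v(\widehat F)=1$, $r_k=m$, $s_k=s_{k+1}=r_{k+1}=0$, $v(N_k)=0$ and $v(N_{k+1})=m-s_{k+2}$.
\item[(b)] We have $s_{k+2}=m$ if and only if $\pi^m$ divides $g$, $\tilde f$, $U$ and $G$.
\item[(c)] If $(\mathrm C_k)$ holds, then $s_{k+2}=m$ and $r_{k+2}=0$, so that $\gamma_{k+2}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=q_k$, $y=q_{k+1}$, $\tilde x=q_{k+2}$, $z=u_k$ and $w=w_{k+1}^-$. As before, $(\xi,\eta)=(\delta x,\delta y)$.

(a) Since $\gamma_{k-1}=0$, we have $s_k=0$ and $\codim V_{k-1}\le1$. Also $F(x_0,z_0)=0$. If $x_0$ were in $\K$, then $z_0$ and $x_1$ would be too, giving the two conditions $\xi_0=\xi_1=0$ on $V_{k-1}$. Hence $x_0$ is transcendental over $\K$, and so $F_z(x_0,z_0)\ne0$. The relation $\delta F=F_z\dot\xi+*\,\xi=O(\ep^{v(\widehat F)})$ then imposes $v(\widehat F)$ independent conditions on $V_{k-1}$. Therefore $v(\widehat F)=1$.

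If $R_k\ne0$, then $z_0^2=R_k(x_0)\ne0$, so a second factor of $z^2-R_k$ cannot vanish at $(x_0,z_0)$. Thus $r_k=\gamma_k=m$ in all cases. By \eqref{vN}, $v(N_k)=-s_{k+1}$. Lemma \ref{L2} forces both sides to vanish, and then $v(N_{k+1})=m-s_{k+2}$.

By Lemma \ref{L1}, the $1+m$ conditions \eqref{pos} and \eqref{lin} now \emph{define} $V_k$. Since $m\le2$, it follows that
\begin{equation}\label{free}
(0,\ep^2)\in V_k,\qquad(\ep^{m+1},0)\in V_k,
\end{equation}
and that some variation has $\xi_0=\eta_0=0$ and $\eta_1\ne0$. The last fact shows that $y_1$ is transcendental over $L_0=\K(x_0,y_0)$. So is $w_0$, because $w_0-y_1\in L_0$. The constant term of $\det M_{k+1}$ is a monic quadratic in $y_1$ over $L_0$. It is therefore nonzero, and $r_{k+1}=0$.

(b) From $w_k^+=O(\ep^m)$ and the definition of $w$ we have
\begin{equation}\label{xy}
\dot x=E_k(x)-\tfrac12f_y+O(\ep^m),\qquad\dot y=w+E_{k+1}(y)+\tfrac12g_x.
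\end{equation}
In particular $x_1\in L_0$ and $\pi(x_0,y_0)=0$. The coefficient of $\ep$ in $\pi(x,y)$ is $\pi_t+\pi_xx_1+\pi_yy_1$, evaluated at $(x_0,y_0)$. It is nonzero because $\pi_y(x_0,y_0)\ne0$ and $y_1\notin L_0$. Hence the order $v$ of any element of $\K(x)[y]$ equals the exponent of $\pi$ in it.

By \eqref{id}, $\tilde x=x+g/w$. We first show that $s_{k+2}=m$ implies $\pi^m\mid g$. Take the variation $(0,\ep^2)$ of \eqref{free}. Then
\begin{equation}\label{var}
w^2\,\delta\tilde x=wg_y\ep^2-g\,\bigl(2\ep+O(\ep^2)\bigr),
\end{equation}
so $\delta\tilde x=O(\ep)$. We also have
\[
\delta w_{k+2}^-=\frac{d}{d\ep}\delta\tilde x+*\,\delta\tilde x+O(\ep^2)=O(\ep^m),
\]
whence $\delta\tilde x=O(\ep^{m+1})$. The coefficient of $\ep$ in \eqref{var} gives $g(x_0,y_0)=0$. If $m=2$, the coefficient of $\ep^2$ must vanish as well. It equals $-g_y(x_0,y_0)\,y_1$ plus an element of $L_0$, so $g_y(x_0,y_0)=0$. In both cases $\pi^m\mid g$.

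We may thus assume $\pi^m\mid g$ in both directions of (b). Then $\tilde x\equiv x$ and $\dot{\tilde x}\equiv\dot x+\dot g/w$ modulo $\ep^m$. Inserting \eqref{xy} in $\dot g=g_t+g_x\dot x+g_y\dot y$, we find
\[
w_{k+2}^-=\dot{\tilde x}-E_{k+2}(\tilde x)-\tfrac12\tilde f_y(\tilde x,y)\equiv U+\frac Gw\pmod{\ep^m}.
\]
Let $\pi^j$ be the highest power of $\pi$ dividing both $U$ and $G$, with $j=\infty$ if both vanish. Since $w_0\notin L_0$, the series $U+G/w$ has order exactly $j$. Thus $s_{k+2}\ge m$ if and only if $\pi^m$ divides $U$ and $G$. In that case $s_{k+2}=m$, by (a) and Lemma \ref{L2}. Moreover \eqref{id} then gives $\tilde f(\tilde x,y)=O(\ep^m)$, so $\pi^m\mid\tilde f$.

(c) By (b), $s_{k+2}=m$, so it suffices to show that $v(\det M_{k+2})\le m$. We have $\tilde f=\lambda f$ with $0\ne\lambda\in\K(x)$, and hence $R_{k+2}=\lambda^2R_k$.

Let $m=1$. The constant term of $u_{k+2}^2$ is $R_{k+2}(x_0)\ne0$, so $u_{k+2}$ is a unit. For the variation $(\ep^2,0)$ of \eqref{free} we get $\delta\tilde x=(1+g_x/w)\ep^2+O(\ep^3)$. This has order exactly two, because $w_0\notin L_0$. So $\delta\det M_{k+2}$ has order one, and $v(\det M_{k+2})\le1$.

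Let $m=2$. Then $\tilde f=A_{k+2}\pi^2$ with $\pi$ linear in $y$, and
\[
u_{k+2}=w_{k+2}^-+\tfrac12\tilde f_y(\tilde x,y)=A_{k+2}\pi+O(\ep^2)
\]
has order one. So $\det M_{k+2}=u_{k+2}^2$ has order two.
\end{proof}

It remains to identify the equations that satisfy these conditions.

\begin{lemma}\label{L5}
If $k$ is not a defect, then $(\mathrm C_k)$ holds. Conversely, suppose that $(\mathrm C_j)$ holds for all $j$ in an interval $I$ with at least two elements. Then the equation is of YdKN type on $I\cup(I+2)$.
\end{lemma}

\begin{proof}
Suppose that \eqref{type} holds at $k,k+1,k+2$, with $k$ even. Substitution gives
\begin{equation}\label{GG}
U=0,\qquad G\equiv\bigl(\alpha(k+1)+\beta\bigr)\Gamma\pmod H.
\end{equation}
For odd $k$ the same is true after exchanging $x$ and $y$. This proves the first statement.

Now assume $(\mathrm C_j)$. By \eqref{norm}, $f$ has degree two in $y$, whereas $U$ has degree at most one. So $U=0$. Writing $f-2g+\tilde f=\lambda(x)f$, this reads $E_j-E_{j+2}=\lambda\,(A_jy+B_j)$. Hence $\lambda=0$, and
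\[
E_{j+2}=E_j,\qquad H_j-2H_{j+1}+H_{j+2}=0\qquad(j\in I).
\]
Take $k,k+1\in I$. The ratio $H_{k+2}/H_{k+1}$ depends on only one of the variables by $(\mathrm C_k)$, and on only the other by $(\mathrm C_{k+1})$. So it lies in $\K$, and \eqref{type} holds on $I\cup(I+2)$ with $H=H_{k+1}$.

By \eqref{GG} at $k$ and at $k+1$, the polynomial $H$ divides $\Gamma$ both in $\K(x)[y]$ and in $\K(y)[x]$. In each variable $H$ has degree two, by \eqref{norm}, and $\Gamma$ has degree at most two. Therefore $\Gamma/H\in\K(x)\cap\K(y)=\K$.
\end{proof}

\section{Algebraic entropy for the non autonomous YdKN equation and its deformations}

We now convert the local results of Section 2 into statements about degrees.

\begin{proposition}
(a) If none of $1,\dots,n-2$ is a defect, then $d_l=l^2-l+1$ for $l\le n+1$.

(b) If $(\mathrm C_k)$ fails, then $n_{k+1}\ge\Delta_k-2n_{k-1}$. If moreover $k\ge2$, then $\Delta_{k+2}\ge2\Delta_{k-1}$.
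\end{proposition}

\begin{proof}
(a) Fix a singular $P$ and follow the sequence $\gamma_k$, which starts from $\gamma_0=0$. Whenever $\gamma_k=0$ we have $v(N_k)=0$, by \eqref{gam}. If $\gamma_{k-1}=0$ and $\gamma_k\ne0$, then $P$ is new at $k$, and $v(N_k)=0$ by Lemma \ref{L4}. If also $k\le n-2$, Lemmas \ref{L5} and \ref{L4} give $v(N_{k+1})=0$ and $\gamma_{k+2}=0$, and the argument starts again from $k+2$.

Hence $P$ divides none of $N_0,\dots,N_{n-1}$, and so $n_0=\dots=n_{n-1}=0$. By \eqref{nk}, $\Delta_k=4k-2$ for $k\le n$. The solution of $d_{k+1}-d_{k-1}=4k-2$ with $d_0=d_1=1$ is $d_l=l^2-l+1$.

(b) Some $\pi^m$ fails to divide one of $g,\tilde f,U,G$. By Lemma \ref{L4}, every new factor of the corresponding $\widehat F$ is simple and divides $N_{k+1}$. Lemma \ref{L3} gives the first inequality. For $k\ge2$, \eqref{nk} then gives
\[
\Delta_{k+2}\ge\Delta_k+n_{k+1}\ge2(\Delta_k-n_{k-1})\ge2\Delta_{k-1}.\qedhere
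\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L2} gives $\Delta_k\ge4k-2$, and hence $d_l\ge l^2-l+1$. An equation of YdKN type on $[1,\infty)$ has no defects, so equality holds by part (a) of the Proposition.

Conversely, suppose that equality holds for all $l$. Then all $n_k$ vanish and all $\Delta_k$ are positive. By part (b), every $(\mathrm C_k)$ holds. By Lemma \ref{L5}, the equation is of YdKN type on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $k\ge2$ be a defect. By Lemma \ref{L5}, either $(\mathrm C_k)$ or $(\mathrm C_{k+1})$ fails. Since $\Delta_j$ is increasing, part (b) of the Proposition gives $\Delta_{k+3}\ge2\Delta_{k-1}$ in both cases. At least a quarter of the defects in $[2,l]$ lie in one residue class modulo $4$. Chaining the inequalities for these defects, we obtain
\begin{equation}\label{low}
d_{l+4}\ge\Delta_{l+3}\ge2^{(\mu(l)-1)/4}.
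\end{equation}
This proves the lower bound.

For the upper bound, cut the interval $[1,l]$ after each defect. This gives $J\le\mu(l)+1$ blocks, of lengths $l_1,\dots,l_J$. Only the last site of a block can be a defect. Apply part (a) of the Proposition to the equation restarted at the beginning of the $i$-th block. The two fields reached at the end of the block have degree at most $l_i^2+l_i+1\le(\mathrm e\,l_i)^2$ in the two initial fields of the block. By the substitution property of Section 2.1 and the inequality of arithmetic and geometric means,
\[
\max(d_l,d_{l+1})\le\prod_{i=1}^J(\mathrm e\,l_i)^2\le\Bigl(\frac{\mathrm e\,l}{J}\Bigr)^{2J}.
\]
Thus $l^{-1}\log d_l\le2s(1-\log s)$ with $s=J/l$. This function of $s$ is continuous and increasing on $[0,1]$, and $\limsup J/l\le\theta$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Divide $g,\tilde f,U,G$ by $f$ and clear the powers of $A_k$ from the remainders. This turns $(\mathrm C_k)$ into finitely many polynomial equations in the coefficients at $k,k+1,k+2$ and their time derivatives. On each residue class these equations are rational in $k$. So $(\mathrm C_k)$ holds either on the whole class or at finitely many of its points.

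If the second case occurs for some class, then $\theta>0$ by Lemma \ref{L5}, and $S>0$ by Theorem \ref{T2}. Otherwise the equation is of YdKN type on $[1,\infty)$ by Lemma \ref{L5}, and $S=0$. For periodic coefficients \eqref{type} forces $\alpha=0$. Then $H_k$ does not depend on $k$, which is \eqref{coef}.
\end{proof}

\paragraph{The symmetries of the Boll equations.} Theorem \ref{T1} needs no genericity assumption on the parameters. It therefore covers every symmetry of the $H^4$ and $H^6$ equations identified with \eqref{ydkn}--\eqref{coef} in Tables 1--4 of \cite{GSL}, and also the flows of \cite{LPSY,GSL2}. They all have the same degrees, $d_l=l^2-l+1$.

For initial data fractional linear in $t$, substitution gives $\deg_tq_l\le l^2-l+1$ for all $l$, provided no $\det M_k$ vanishes identically. So the entropy also vanishes in the form used in \cite{GSL}. The slower sequences found there for ${}_rH_1^\ep$, ${}_tH_1^\ep$ and ${}_iD_2$ must come from the special initial data, since Theorem \ref{T1} excludes them for general data.

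\paragraph{Comparison with the weights of Demskoi and Viallet.} In \cite{DV} two consecutive fields are put over a common denominator, which defines weights $\omega_l$. Substitution in the two directions gives $d_{l+1}/2\le\omega_l\le d_l+d_{l+1}$, so the entropy is the same. The numbers $4,10,20,34,\dots$ reported there for the YdKN equation agree with $d_l+d_{l+1}=2l^2+2$.

\paragraph{Sparse defects.} For $\dot q_k=\lambda_k/(q_{k+1}-q_{k-1})$ with $\lambda_k\ne0$, the site $k$ is a defect exactly when $\lambda_k-2\lambda_{k+1}+\lambda_{k+2}\ne0$. Take $\lambda_k=2$ when $k$ is a square and $\lambda_k=1$ otherwise. Then $S=0$ by Theorem \ref{T2}, while by \eqref{low} the degrees grow faster than any polynomial. So the Corollary does need some assumption on the dependence on $k$.

\section{Conclusions}

We have proved that the non autonomous YdKN equation, with all its degenerate cases, has degrees $l^2-l+1$, and that no equation of the class \eqref{gen} has smaller degrees. The entropy test also characterizes the equation: for periodic, time independent coefficients in \eqref{ydkn}, it selects exactly the nine parameter family of Levi and Yamilov. No longer period gives anything new.

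Several questions remain. The numerical constants in Theorem \ref{T2} are not claimed to be optimal. For fractional linear initial data we have bounded the degrees in $t$ but not computed them. The symmetries of ${}_tH_1^\ep$ that depend on arbitrary functions \cite{GSL} lie, in general, outside \eqref{gen}. Finally, the proof of Lemma \ref{L1} uses little more than the invertibility of each step. It may therefore help in comparing the entropy test with the rest of Yamilov's list.

\begin{thebibliography}{99}

\bibitem{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, {\it Comm. Math. Phys.} {\bf 233}, 513--543, 2003.

\bibitem{ASY} V.~E. Adler, A.~B. Shabat and R.~I. Yamilov, Symmetry approach to the integrability problem, {\it Theor. Math. Phys.} {\bf 125}, 1603--1661, 2000.

\bibitem{BV} M.~P. Bellon and C.-M. Viallet, Algebraic entropy, {\it Comm. Math. Phys.} {\bf 204}, 425--437, 1999.

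\bibitem{Boll} R. Boll, Classification of 3D consistent quad-equations, {\it J. Nonlinear Math. Phys.} {\bf 18}, 337--365, 2011.

\bibitem{DV} D.~K. Demskoi and C.-M. Viallet, Algebraic entropy for semi-discrete equations, {\it J. Phys. A} {\bf 45}, 352001, 2012.

\bibitem{GRP} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, {\it Phys. Rev. Lett.} {\bf 67}, 1825--1828, 1991.

\bibitem{GSL} G. Gubbiotti, C. Scimiterna and D. Levi, The non autonomous YdKN equation and generalized symmetries of Boll equations, arXiv:1510.07175, 2015.

\bibitem{GSL2} G. Gubbiotti, C. Scimiterna and D. Levi, A non autonomous generalization of the $Q_V$ equation, arXiv:1512.00395, 2015.

\bibitem{Hal} R.~G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, {\it Proc. R. Soc. A} {\bf 473}, 20160831, 2017.

\bibitem{LPSY} D. Levi, M. Petrera, C. Scimiterna and R.~I. Yamilov, On Miura transformations and Volterra-type equations associated with the Adler--Bobenko--Suris equations, {\it SIGMA} {\bf 4}, 077, 2008.

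\bibitem{LY} D. Levi and R.~I. Yamilov, Conditions for the existence of higher symmetries of evolutionary equations on the lattice, {\it J. Math. Phys.} {\bf 38}, 6648--6674, 1997.

\bibitem{Mase} T. Mase, Exact calculation of degrees for lattice equations: a singularity approach, arXiv:2402.16206, 2024.

\bibitem{Sto} A. Stokes, Singularity confinement in delay-differential Painlev\'e equations, arXiv:2006.03392, 2020.

\bibitem{TRGO} K.~M. Tamizhmani, A. Ramani, B. Grammaticos and Y. Ohta, Integrability criteria for differential-difference systems: a comparison of singularity confinement and low-growth requirements, {\it J. Phys. A} {\bf 32}, 6679--6685, 1999.

\bibitem{XP} P.~D. Xenitidis and V.~G. Papageorgiou, Symmetries and integrability of discrete equations defined on a black--white lattice, {\it J. Phys. A} {\bf 42}, 454025, 2009.

\bibitem{Y83} R.~I. Yamilov, Classification of discrete evolution equations, {\it Uspekhi Mat. Nauk} {\bf 38}, 155--156, 1983.

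\bibitem{Y06} R.~I. Yamilov, Symmetries as integrability criteria for differential difference equations, {\it J. Phys. A} {\bf 39}, R541--R623, 2006.

\end{thebibliography}
\end{document}
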